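\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iu}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The mass-critical NLS with rough non-decaying data]
{On the global well-posedness of the mass-critical NLS on
$H^s(\R)+H^1(\T)$ and for general non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35A01, 35A02, 35Q55.}
\keywords{Nonlinear Schr\"odinger equation, global well-posedness,
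non-decaying data, tooth problem, interaction Morawetz estimates.}

\begin{abstract}
We prove that the defocusing quintic Schr\"odinger equation on the line is
globally well-posed in $H^s(\R)+H^1(\T)$ for every $s\in(0,1]$ and for data of
any size. This follows from a theorem which assumes neither decay nor
periodicity. It suffices that the part of the datum at frequency $K$ has
$L^2$-norm $O(e^{-\mu\sqrt{\log K}})$ on all intervals of length $K$, for a
certain absolute constant $\mu$. This condition is closer to the critical
regularity than any positive number of derivatives.
\end{abstract}

\maketitle

\section{Introduction and main results}
The subject of this paper is the defocusing mass-critical nonlinear
Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\left\{\begin{aligned}
\iu u_t+\partial_x^2u&=F(u)\coloneqq|u|^4u,\qquad (x,t)\in\R\times\R,\\
u(\cdot,0)&=u_0,
\end{aligned}\right.
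\end{equation}
with initial values that are rough and do not decay. The model case is
$u_0=v_0+w_0$, where $v_0\in L^2(\R)$ and $w_0$ is a function on
$\T=\R/2\pi\Z$. This is the \emph{tooth problem} of Chaichenets, Hundertmark,
Kunstmann and Pattakos \cite{teeth}. In fiber optics $w_0$ stands for an endless
train of identical pulses, and $v_0$ writes information into it by altering
some of them. Each summand alone generates a global solution, by Dodson's
theorem \cite{dodson} and, for $w_0\in H^1(\T)$, by conservation of energy. The
sum, however, has neither finite mass nor finite energy.

For the nonlinearities $\pm|u|^{\alpha-1}u$ with $1\le\alpha\le5$, local
well-posedness in $L^2(\R)+H^1(\T)$ was proved in \cite{quadratic}. Global
well-posedness was obtained there for $\alpha=2$, where the mass of the
localized part obeys a linear differential inequality. The result closest to
ours is due to Klaus and Kunstmann \cite{KK}, who treated higher defocusing
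powers by means of a relative energy. For \eqref{nls} they need
$v_0\in H^1(\R)$ and $w_0\in H^\sigma(\T)$ with $\sigma>\frac52$.

The global problem for bounded data with no structure at infinity was studied
by Dodson, Soffer and Spencer \cite{DSS}, who solved it for a regularized
nonlinearity using local energies. For the cubic equation it was solved
recently by Kotani, Wang, Xu and Zhang \cite{KWXZ} (both signs, five
derivatives in the modulation space $M^{\infty,1}$) and by Klaus \cite{klaus}
(defocusing sign, data in $M^{\infty,1}$). Both proofs rest on complete
integrability, which is not available for \eqref{nls}.

We treat these two problems together, in the following space. Let $f_K=P_Kf$,
$K\in\{1,2,4,\dots\}$, be the inhomogeneous Littlewood--Paley pieces of $f$. For
$\mu>0$ let $X_\mu$ consist of the tempered distributions for which
\begin{equation*}
\norm{f}_{X_\mu}\coloneqq\sup_K\,\omega_K\sup_{y\in\R}\norm{f_K}_{L^2([y,y+K])}
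<\infty,\qquad \omega_K\coloneqq e^{\mu\sqrt{\log K}}.
\end{equation*}
The length $K$ is, up to a constant, the distance covered in unit time by a
wave of frequency $K$. The $L^2$-norm is invariant under the scaling of
\eqref{nls}, and $\omega_K$ grows more slowly than every power of $K$. For every
$\mu$, the space $X_\mu$ contains $H^s(\R)$ for $s>0$ and the uniformly local
Sobolev spaces $H^\sigma_{\mathrm{ul}}(\R)\supset H^\sigma(\T)$ for
$\sigma>\frac12$. Solutions will lie in a space
$\cY_\mu(T)\subset L^\infty([0,T],X_\mu)$, defined in Section \ref{sec:pre}.
They are continuous in time with values in $X_{\mu'}$ for $\mu'<\mu$. Since
\eqref{nls} is reversible, we only discuss positive times.

\begin{thm}[Local well-posedness]\label{thm:local}
Let $\mu,D>0$. There is $T=T(\mu,D)>0$ such that \eqref{nls} has a unique
solution $u\in\cY_\mu(T)$ whenever $\norm{u_0}_{X_\mu}\le D$, and the map
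$u_0\mapsto u$ is Lipschitz on this ball. If two data in the ball satisfy
$u_0-\tilde u_0\in L^2(\R)$, then $u-\tilde u\in C([0,T],L^2(\R))$ and
\begin{equation}\label{L2diff}
\norm{u-\tilde u}_{L^\infty_tL^2_x}+\norm{u-\tilde u}_{L^6_{t,x}}
\le C\norm{u_0-\tilde u_0}_2,\qquad C=C(\mu,D,T).
\end{equation}
\end{thm}

Our main result is that these solutions are global.

\begin{thm}[Global well-posedness for non-decaying data]\label{thm:global}
There is an absolute constant $\mu_0$ such that, for $\mu\ge\mu_0$, all
assertions of Theorem \ref{thm:local} hold for every $D$ and every $T<\infty$.
\end{thm}

For the tooth problem, let $w\in C(\R,H^1(\T))$ be the periodic solution with
datum $w_0$. Then $v=u-w$ has to solve
\begin{equation}\label{modnls}
\iu v_t+\partial_x^2v=F(w+v)-F(w),\qquad v(\cdot,0)=v_0.
\end{equation}
By \cite[Theorem 2]{quadratic}, for $v_0\in L^2(\R)$ this equation has a unique
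local solution in $C_tL^2_x\cap L^6_{t,x}$.

\begin{thm}[Global well-posedness of the quintic tooth problem]\label{thm:tooth}
If $w_0\in H^1(\T)$ and $v_0\in L^2(\R)\cap X_{\mu_0}$, then this solution is
global. For every $s\in(0,1]$ and $T<\infty$, the map $(v_0,w_0)\mapsto v$ is
Lipschitz from bounded subsets of $H^s(\R)\times H^1(\T)$ to
$C([0,T],H^s(\R))$. Thus \eqref{nls} is globally well-posed in
$H^s(\R)+H^1(\T)$.
\end{thm}

\begin{rem}
By H\"older's inequality, $B^s_{p,\infty}(\R)\subset X_\mu$ for
$2\le p\le\infty$ and $s>\frac12-\frac1p$. So Theorem \ref{thm:global} covers
all bounded data which are uniformly H\"older continuous with exponent above
$\frac12$. Examples are smooth quasi-periodic functions of any size, and signals
$\sum_n\beta_n\phi(x-n)$ with $\phi$ a Schwartz function and $(\beta_n)$ an
arbitrary sequence of bits. Any element of $H^s(\R)$, $s>0$, may be added. The
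sign of the nonlinearity matters, since the focusing equation has Schwartz
solutions that blow up.
\end{rem}

We do not reach all of $L^2(\R)+H^1(\T)$, and we do not treat the non-algebraic
powers $3<\alpha<5$. Remark \ref{rem:limits} explains why.

The proof of Theorem \ref{thm:global} controls the energy of the frequencies
below $K$ on intervals of length $K$, for all large $K$ at once. The mass on
such an interval is far too large to be used. However, a fast wave crosses the
slow part $a$ of the solution only once, and the force it feels,
$\partial_x|a|^4$, is dominated by the energy density of $a$. This leads to
bilinear estimates involving only local energies. Their error terms gain a
small factor whenever the frequency is multiplied by a fixed constant, and
iterating this gain removes a polynomial loss.

Several tools come from earlier work. Frequency-truncated energies go back to
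the $I$-method \cite{CKSTT}, and the one-dimensional interaction Morawetz
identity to \cite{CGT,PV}. We follow Ifrim and Tataru \cite{IT} in correcting
densities and fluxes by division of symbols, and in applying the interaction
identity to translates. The recursion in the frequency is modelled on the
long-time Strichartz estimates of \cite{dodson}. Localization of frequency $K$ to
intervals of length $K$ is familiar from, e.g., \cite{RS}.

Section \ref{sec:pre} contains the notation and the linear estimates. Theorems
\ref{thm:local}, \ref{thm:global} and \ref{thm:tooth} are proved in Sections
\ref{sec:local}, \ref{sec:global} and \ref{sec:tooth}, respectively.

\section{Prerequisites}\label{sec:pre}
The letters $k,K,L,N,\lambda$ denote elements of $\{1,2,4,\dots\}$. Fix a real
even $\varphi\in C_c^\infty((-2,2))$ with $\varphi=1$ on $[-1,1]$. Let
$P_{\le K}$ have the symbol $\varphi(\xi/K)$, let $P_1=P_{\le1}$, and for
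$K\ge2$ let $P_K$ have the symbol $\psi(\xi/K)$, where
$\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$. We write $f_{\le K}=P_{\le K}f$ and
$f^z=f(\cdot-z)$. For functions on $\R$ and on $\R\times[0,T]$ put
\[
\norm{f}_{p;L}\coloneqq\sup_y\norm{f}_{L^p([y,y+L])},\qquad
\tn{G}_{p;L}\coloneqq\sup_y\norm{G}_{L^p([y,y+L]\times[0,T])}.
\]
These norms are translation invariant, so convolution with an integrable kernel
is bounded on them. In particular, a derivative of $f_{\le K}$ costs a factor
$K$. We also have
\begin{equation}\label{bernstein}
\norm{f}_{p;L}\le(L/K)^{1/p}\norm{f}_{p;K}\quad(L\ge K),\qquad
\norm{f_K}_\infty\lesssim K^{1/2}\norm{f_K}_{2;K}.
\end{equation}
The weight satisfies $\omega_{2K}/\omega_K\to1$ and, for $\theta>0$,
\begin{equation}\label{weight}
\sum_{k\le K}\frac{k^\theta}{\omega_k}\lesssim_{\mu,\theta}\frac{K^\theta}{\omega_K},
\qquad
\sum_{L\ge K}\frac1{\omega_L}\lesssim_\mu\frac{1+\sqrt{\log K}}{\omega_K}.
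\end{equation}

For an interval $I\subset\R$ define, with all norms taken over $I\times[0,T]$,
\begin{align*}
\norm{u}_{Y_K(I)}&\coloneqq\norm{u}_{L^\infty_tL^2_x}
+K^{\frac12}\norm{u}_{L^\infty_xL^2_t}+K^{-\frac14}\norm{u}_{L^4_xL^\infty_t},\\
\norm{G}_{Z_K(I)}&\coloneqq\inf_{G=G_1+G_2+G_3}\Big(\norm{G_1}_{L^1_tL^2_x}
+K^{-\frac12}\norm{G_2}_{L^1_xL^2_t}+K^{\frac14}\norm{G_3}_{L^{4/3}_xL^1_t}\Big).
\end{align*}
The norms $\ell^pY_K$, $\ell^pZ_K$ and $\ell^pL^2_K$ are obtained by taking the
$\ell^p$-norm over the intervals $I=[jK,(j+1)K]$, $j\in\Z$. The space
$\cY_\mu(T)$ has the norm
\[
\norm{u}_{\cY_\mu(T)}\coloneqq\sup_K\omega_K\norm{u_K}_{\ell^\infty Y_K}.
\]
Note that $\norm{u}_{L^6(I\times[0,T])}\le\norm{u}_{Y_K(I)}$. Hence
$\tn{F(u)}_{6/5;1}<\infty$ for $u\in\cY_\mu(T)$. We call such a $u$ a
\emph{solution} if, for every $K$,
\begin{equation}\label{duhamel}
u_K(t)=e^{\iu t\partial_x^2}P_Ku_0-\iu\int_0^te^{\iu(t-\tau)\partial_x^2}P_KG(\tau)\,d\tau
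\end{equation}
with $G=F(u)$. This makes sense because $e^{\iu t\partial_x^2}P_K$ has a Schwartz
kernel. It implies $\partial_tu_K\in L^\infty_xL^{6/5}_t$, which gives the
continuity in time stated above.

\begin{prop}[Smoothing and maximal estimates]\label{prop:kpv}
Let $T\le1$ and $\iu u_t+\partial_x^2u=G$. Suppose that $u$ has spatial Fourier
support in $\{K/4\le|\xi|\le4K\}$, or in $\{|\xi|\le4\}$ if $K=1$. Then
$\norm{u}_{Y_K(\R)}\lesssim\norm{u(0)}_2+\norm{G}_{Z_K(\R)}$.
\end{prop}

The homogeneous estimates and the retarded estimate from $L^1_xL^2_t$ to
$L^\infty_xL^2_t$ are in \cite{KPV91,KPV93}. The other retarded estimates follow
by duality and the Christ--Kiselev lemma for reversed norms, see
\cite[Appendix B]{BP}. For $K=1$ the norms $L^\infty_xL^2_t$ and $L^1_xL^2_t$ are
handled by Bernstein's inequality.

\begin{lem}[Localized linear estimate]\label{lem:linear}
There is an absolute $T_1\in(0,1]$ such that, for $T\le T_1$ and
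$p\in\{2,\infty\}$, the function \eqref{duhamel} satisfies
\[
\norm{u_K}_{\ell^pY_K}\lesssim\norm{P_Ku_0}_{\ell^pL^2_K}+\norm{P_KG}_{\ell^pZ_K}.
\]
\end{lem}
\begin{proof}
If the right-hand side is finite, then so is the left-hand side, by the decay
of the kernel. Let $\chi$ be a Schwartz function with $|\chi|\ge1$ on $[0,1]$ and
Fourier support in $[-\frac14,\frac14]$, and let $\chi_j(x)=\chi(x/K-j)$. Apply
Proposition \ref{prop:kpv} to $\chi_ju_K$, whose source is
$\chi_jP_KG+2\chi_j'\partial_xu_K+\chi_j''u_K$, and take the $\ell^p$-norm in $j$.
Measured in $L^1_tL^2_x$, the last two terms contribute at most
$CT\norm{u_K}_{\ell^pY_K}$, which can be absorbed.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

\begin{lem}[Quintilinear estimate]\label{lem:quintic}
Let $\norm{u^i_K}_{\ell^\infty Y_K}\le c_K$ for $1\le i\le4$, where
$\sum_Kc_K\le\delta$, and let $d_K=\norm{v_K}_{\ell^pY_K}$. Let $\Pi$ be the
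product of $u^1,\dots,u^4,v$, any of which may be conjugated. Then
\[
\norm{P_K\Pi}_{\ell^pZ_K}\lesssim
\begin{cases}
\sum_{L\gtrsim K}(K/L)^{1/4}\big(\delta^4d_L+\delta^3c_L\sum_kd_k\big),&p=\infty,\\[2pt]
\delta^4\sum_k\min\{k/K,K/k\}^{1/4}d_k,&p=2.
\end{cases}
\]
\end{lem}
\begin{proof}
Consider a product of dyadic pieces with frequencies $k_1,\dots,k_4,k$, the last
belonging to $v$. Let $L$ be the largest of them. Only $L\gtrsim K$
contributes. On an interval of length $L$, the $L^4_xL^\infty_t$-norm of
$u^i_{k_i}$ is at most $(L/k_i)^{1/4}k_i^{1/4}c_{k_i}=L^{1/4}c_{k_i}$. For $v_k$,
the $\ell^p$-norm of these quantities over a partition into intervals of length
$L$ is at most $L^{1/4}(k/L)^\theta d_k$, where $\theta=0$ for $p=\infty$ and
$\theta=\frac14$ for $p=2$.

If $L\le8K$, we estimate the product in $L^1_xL^2_t$, with a factor of frequency
$L$ in $L^\infty_xL^2_t$ and the others in $L^4_xL^\infty_t$. If $L>8K$, a second
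frequency is at least $L/32$. We put the two highest factors in
$L^\infty_xL^2_t$ and the others in $L^4_xL^\infty_t$. This bounds the product in
$L^{4/3}_xL^1_t$ on intervals of length $L$, with the factor $L^{-1}L^{3/4}$. We
pass to subintervals of length $K$ by $\ell^{4/3}\subset\ell^p$. In both cases the
contribution to the $\ell^pZ_K$-norm is
\[
\lesssim(K/L)^{1/4}(k/L)^\theta\,c_{k_1}c_{k_2}c_{k_3}c_{k_4}d_k.
\]
Summing over the frequencies gives the claim.
\end{proof}

We apply this after the rescaling
$u^{[\lambda]}(x,t)=\lambda^{-1/2}u(x/\lambda,t/\lambda^2)$, which preserves
\eqref{nls}.

\begin{prop}[Existence on a short interval]\label{prop:short}
There is an absolute $\delta_0>0$ with the following property. Let $A>0$, and
let $\lambda$ be so large that $c_K\coloneqq A/\omega_{\lambda K}$ satisfies
$c_K\le2c_{2K}$ and $\sum_Kc_K\le\delta_0$. Suppose that
\begin{equation}\label{shortdata}
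\norm{P_{\le\lambda}u_0}_\infty\le\lambda^{1/2}A/\omega_\lambda,\qquad
\norm{P_Ku_0}_{2;K}\le A/\omega_K\quad(K>\lambda).
\end{equation}
Then \eqref{nls} has a solution $u\in\cY_\mu(T_1\lambda^{-2})$, and
$K^{1/2}\norm{u_K}_{L^\infty_xL^2_t}\lesssim A/\omega_K$ for $K>\lambda$.
\end{prop}
\begin{proof}
By \eqref{shortdata}, $\norm{P_Ku_0^{[\lambda]}}_{2;K}\le c_K$ for all $K$. On
$[0,T_1]$ use the norm $\norm{U}_*=\sup_Kc_K^{-1}\norm{U_K}_{\ell^\infty Y_K}$. By
Lemmas \ref{lem:linear} and \ref{lem:quintic}, the free evolution has norm
$O(1)$, and the Duhamel integral of $\Pi$ has norm
$\lesssim\delta_0^4\norm{v}_*\prod_i\norm{u^i}_*$. For small $\delta_0$, Banach's
fixed point theorem gives a solution with $\norm{u^{[\lambda]}}_*\lesssim1$.
Scaling back proves both assertions.
\end{proof}

Now let $\norm{u_0}_{X_\mu}\le D$. By \eqref{bernstein} and \eqref{weight},
condition \eqref{shortdata} holds for every $\lambda$ with $A=C_\mu D$. For fixed
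$\lambda$ and $A$, the norms $\norm{u^{[\lambda]}}_*$ and
$\norm{u}_{\cY_\mu(T_1\lambda^{-2})}$ are equivalent. So the contraction above
gives existence and Lipschitz dependence.

In the same way, any $u\in\cY_\mu(T)$ satisfies
$\norm{P_Ku^{[\lambda]}}_{\ell^\infty Y_K}\lesssim_\mu
\norm{u}_{\cY_\mu(T)}/\omega_{\lambda K}$ on rescaled time intervals of length at
most $T_1$, uniformly in $\lambda$. The sum of these bounds tends to zero as
$\lambda\to\infty$. Hence the contraction estimate applies to any two solutions
in $\cY_\mu(T)$ on intervals of a fixed length. This proves uniqueness, for every
$T$.

Finally, the rescaled difference $v$ of two solutions solves a real-linear
equation whose source is a sum of products $\Pi$ as in Lemma \ref{lem:quintic}.
By the case $p=2$ and Schur's test, its Duhamel operator is a contraction also
for the norm $(\sum_K\norm{v_K}_{\ell^2Y_K}^2)^{1/2}$, if $\delta_0$ is small. So
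the Neumann series for $v$ converges in both norms. The second norm controls
$C_tL^2_x$ and, by the Littlewood--Paley inequality, $L^6_{t,x}$. This proves
\eqref{L2diff}.\qed

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}
Data in $H^\infty(\R)$ have global solutions in $H^\infty(\R)$, by conservation
of energy and persistence of regularity (see \cite[Chapter 3]{tao}). We prove a
bound for them which depends only on the $X_\mu$-norm, and pass to the limit at
the end. Let $u$ be such a solution, let $T\le1$, and put
\[
e_K\coloneqq\tfrac12|\partial_xu_{\le K}|^2+\tfrac16|u_{\le K}|^6,\qquad
E_K(t)\coloneqq K^{-2}\norm{e_K(t)}_{1;K}.
\]
Up to and including Proposition \ref{prop:recursion} we assume that there are
$N_*\ge2$, $\eps\le1$ and a non-increasing sequence $(\Gamma_K)_{K\ge N_*}$ with
\begin{equation}\label{hyp}
\sup_{0\le t\le T}E_K(t)\le\Gamma_K,\qquad K^{-2}\le\Gamma_K\le4\Gamma_{2K},\qquad
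\sum_{K\ge N_*}\Gamma_K^{1/2}\le\eps.
\end{equation}
Then, for $K\ge N_*$ and $t\in[0,T]$,
\begin{equation}\label{fixedtime}
\norm{u_K}_{2;K}^2\lesssim\Gamma_K,\qquad\norm{u_{\le K}}_\infty^4\lesssim K^2\Gamma_K.
\end{equation}
The first bound holds since $u_K=P_Ku_{\le2K}$. For the second, let $a=u_{\le K}$
and $|I|=K$. Then $\sup_I|a|^4\le\inf_I|a|^4+4\int_I|a|^3|a_x|\lesssim
(K\Gamma_K)^{2/3}+K^2\Gamma_K$, and $K^2\Gamma_K\ge1$.

\subsection{Space-time quantities}
Let $C_1\ge8$ be an absolute dyadic constant, to be fixed in the proof of
Proposition \ref{prop:recursion}. Define
\begin{gather*}
M_{k,K}\coloneqq\frac1K\sup_z\tn{\partial_x(\overline{u_k^z}\,u_K)}_{2;k}^2,\qquad
S_{k,K}\coloneqq\frac K{k^2}\sup_z\tn{e_k^z|u_K|^2}_{1;k},\\
B(n)\coloneqq1+\sup_{n\le k\le K}\frac{M_{k,K}}{\Gamma_k\Gamma_K}
+\sup_{n\le k\le K/C_1}\frac{S_{k,K}}{\Gamma_k\Gamma_K}\qquad(n\ge N_*).
\end{gather*}
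The function $B$ is non-increasing. It is finite, because $u_K$ decays faster
than any power of $K$. The effect of much higher frequencies on the scale $k$ is
contained in
\[
R_k\coloneqq P_{\le k}\big(F(u)-F(u_{\le4C_1k})\big).
\]

We use three conventions.
\begin{itemize}
\item The symbol $h_k$ stands for any $|u_{k'}|$, and $b_k$ for any
$|u_{\le k'}|$, with $k'\sim k$. In a product such as $h_k^2b_k^6$ or
$e_k^{1/2}R_k$, the factors $h_k,b_k$ need not all be the same function, and each
factor may be translated separately. All estimates are uniform in these
translations.
\item We write $G=\cO(f_1\cdots f_n)$ if $|G(x,t)|$ is bounded by a sum of
boundedly many terms $\int\prod_i|f_i(x-y_i,t)|\,d\nu(y)$, where $\nu$ is
independent of $(x,t)$ and has mass $O(1)$. By Minkowski's inequality, estimates
for the product carry over to $G$.
\item Only finitely many constants occur in the relations $k'\sim k$ below, and
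they depend only on $C_1$. We choose a dyadic $C_0\ge2$ such that always
$k'\ge k/C_0$. We assume $k\ge C_0N_*$ and abbreviate $B=B(k/C_0)$. Implicit
constants may depend on $C_1$, unless stated otherwise.
\end{itemize}

\begin{lem}[Product estimates]\label{lem:products}
For $K\ge k$, and for $k'\sim k$ with $k'\le4k$,
\begin{gather}
\tn{h_k^8}_{1;k}\lesssim k\Gamma_k^4B,\qquad
\tn{h_k^2b_k^6}_{1;k}\lesssim k\Gamma_k^2B,\label{p1}\\
\tn{h_k^2h_K^2(k^{-2}b_k^4+K^{-2}b_K^4)}_{1;k}\lesssim\eps K^{-1}\Gamma_k\Gamma_KB,\label{p2}\\
\tn{e_kh_K^2b_K^4}_{1;k}\lesssim\eps k^2K\Gamma_k\Gamma_KB,\label{p3}\\
\tn{e_{k'}^{1/2}R_k}_{1;k}\lesssim\eps k\Gamma_kB.\label{p4}
\end{gather}
\end{lem}
\begin{proof}
By H\"older's inequality we may assume that repeated factors coincide. On an
interval of length $k$ we have the Gagliardo--Nirenberg inequality
\[
\norm{g}_4^4\lesssim\norm{g}_1^2\norm{g_x}_2^2+k^{-3}\norm{g}_1^4.
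\]
Apply it to $g=|u_{k_1}|^2$, $k_1\sim k$, integrate in time, and use
\eqref{fixedtime} and $M_{k_1,k_1}\lesssim\Gamma_k^2B$. This gives the first bound
in \eqref{p1}. For the second, let $h_k=|u_{k_1}|$. Then
$b_k^6\lesssim e_{k_2}+\cO(h_k^6)$ for some $k_2\sim k$ with $k_2\le k_1/C_1$, and
we use $S_{k_2,k_1}$ and the first bound.

In \eqref{p2}, let $h_k=|u_{k_1}^z|$ and $h_K=|u_{K_1}|$. If $K_1\ge8k_1$, then
$\overline{u_{k_1}^z}u_{K_1}$ has frequencies of size $K$. Hence
$\tn{h_k^2h_K^2}_{1;k}\lesssim K^{-1}M_{k_1,K_1}$, and \eqref{fixedtime} supplies the
factor $\eps$. Otherwise $K\sim k$, and we apply \eqref{p1} to
$h_k^4b_k^4=(h_k^2b_k^6)^{2/3}(h_k^8)^{1/3}$, noting that $\Gamma_k^{2/3}\le\eps$.

If $K_1\ge C_1k$, then \eqref{p3} follows from $S_{k,K_1}$ and \eqref{fixedtime}.
Otherwise $K\sim k$ and $e_k\lesssim e_{K_1/C_1}+\cO(k^2h_k^2)$. The first term is
treated as before and the second by \eqref{p2}.

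For \eqref{p4}, write
$R_k=\sum_{L>4C_1k}P_{\le k}\big(F(u_{\le L})-F(u_{\le L/2})\big)$. Each
difference is a sum of products containing $u_L$ or its conjugate. The operator
$P_{\le k}$ annihilates such a product if its other four factors are replaced by
$u_{\le L/64}$. Therefore $R_k=\sum_{L>4C_1k}\cO(u_Lh_Lb_L^3)$. By the
Cauchy--Schwarz inequality, $S_{k',L}$ and \eqref{p1} at the scale $L$,
\[
\tn{e_{k'}^{1/2}R_k}_{1;k}\lesssim\sum_{L>4C_1k}
\Big(\frac{k^2}L\Gamma_k\Gamma_LB\Big)^{\frac12}\big(L\Gamma_L^2B\big)^{\frac12}
\lesssim\eps k\Gamma_kB.\qedhere
\]
\end{proof}

We call a function $G$ \emph{negligible} at the scale $k$ if
$\tn{G}_{1;k}\lesssim\eps\Gamma_kB$. Since $b_k^2\lesssim k$, every term
$\cO(k^{-2}h_k^2b_k^8)$ is negligible by \eqref{p1}. Since
$u_{k_1}=\cO(k_1^{-1}e_{2k_1}^{1/2})$, every term $\cO(u_{k_1}R_{k_2})$ with
$k_1\sim k_2\sim k$ and $k_2\ge\max\{k,k_1\}$ is negligible by \eqref{p4}.

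\subsection{Approximate conservation laws}
For $\xi\in\R^6$ put
\[
\xi_0=\xi_1-\xi_2+\xi_3-\xi_4+\xi_5-\xi_6,\qquad
\Omega=\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2+\xi_5^2-\xi_6^2.
\]
For $m\in C_c^\infty(\R^6)$ define, with the unitary Fourier transform,
\[
\Lambda_m(x)\coloneqq(2\pi)^{-3}\int m(\xi/k)e^{\iu\xi_0x}\,
\hat u(\xi_1)\overline{\hat u(\xi_2)}\cdots\hat u(\xi_5)\overline{\hat u(\xi_6)}\,d\xi.
\]
This is a superposition of products of translates of $u$ and $\bar u$, with a
kernel whose $L^1$-norm does not depend on $k$. In each factor we may insert a
frequency cutoff equal to one on the corresponding projection of the support of
$m$. Let $\mathcal U$ be the open set of points with at least two nonzero
coordinates. A partition of unity shows that $\Lambda_m=\cO(h_k^2b_k^4)$ for
$m\in C_c^\infty(\mathcal U)$.

\begin{lem}[Division of symbols]\label{lem:division}
Let $m\in C_c^\infty(\mathcal U)$ be real. There are real functions $d',j'$ with
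\begin{equation}\label{corrections}
d'=\cO(k^{-2}h_k^2b_k^4),\qquad j'=\cO(k^{-1}h_k^2b_k^4)
\end{equation}
such that $\Im\Lambda_m+\partial_td'+\partial_xj'$ is negligible. The constants
depend on $m$.
\end{lem}
\begin{proof}
Complex conjugation of $\Lambda_m$ exchanges the variables of odd and of even
index. Symmetrizing in each of these two groups, we obtain
$\Im\Lambda_m=\Lambda_{\tilde m}$, where $\tilde m\in C_c^\infty(\mathcal U)$
vanishes whenever $(\xi_1,\xi_3,\xi_5)$ is a permutation of
$(\xi_2,\xi_4,\xi_6)$. By compactness it suffices to treat $\Lambda_n$, where $n$
is $\tilde m$ times a smooth cutoff to a sufficiently small neighbourhood of a
point $\xi^*\in\mathcal U$. We take real parts at the end.

\emph{Case 1: $\xi_0\ne0$ at $\xi^*$.} Then
$\Lambda_n=k^{-1}\partial_x\Lambda_{n/(\iu\xi_0)}$, which contributes only to $j'$.

\emph{Case 2: $\Omega\ne0$ at $\xi^*$.} By \eqref{nls}, the difference
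$\Lambda_n-k^{-2}\partial_t\Lambda_{\iu n/\Omega}$ is $k^{-2}$ times a sum of six
forms in which one factor $u$ is replaced by $F(u)$. For a sufficiently large
$k_2\sim k$ we may write this factor as $P_{\le k_2}F(u_{\le4C_1k_2})+R_{k_2}$. The
terms with $R_{k_2}$ are $\cO(k^{-2}b_k^4h_kR_{k_2})=\cO(h_kR_{k_2})$. The other
terms are $\cO(k^{-2}h_k^2b_k^8)$. Indeed, if one of the two factors with nonzero
frequency has been replaced, we use that the part of $F(u_{\le4C_1k_2})$ at
frequencies of size $k$ is $\cO(h_kb_k^4)$. All these terms are negligible.

\emph{Case 3: $\xi_0=\Omega=0$ at $\xi^*$, and two nonzero coordinates of $\xi^*$
are different.} There is then a third nonzero coordinate. For if there were
only two, $\Omega=0$ would force their indices to have opposite parity, and
$\xi_0=0$ would force them to be equal. Thus
$\Lambda_n=\cO(g_1g_2h_kb_k^3)$, where $g_1,g_2$ are smooth frequency
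localizations of $u$ to intervals at distance $\sim k$ from each other and from
zero. The product $\overline{g_1^z}g_2$ has frequencies of size $k$, and each
$g_i$ is a superposition of translates of pieces $u_{k'}$, $k'\sim k$. Hence
\[
\tn{g_1^zg_2}_{2;k}^2\lesssim k^{-2}\tn{\partial_x(\overline{g_1^z}g_2)}_{2;k}^2
\lesssim k^{-1}\Gamma_k^2B.
\]
With \eqref{p1} we get $\tn{\Lambda_n}_{1;k}\lesssim\Gamma_k^2B$, so $\Lambda_n$ is
negligible.

\emph{Case 4: $\xi_0=\Omega=0$ at $\xi^*$, and all nonzero coordinates of $\xi^*$
are equal.} The set $\mathcal J$ of their indices contains equally many odd and
even numbers. Hence $\tilde m$ vanishes on the line $\R\xi^*$. By Taylor's
formula, $n$ is a sum of smooth symbols supported near $\xi^*$, each multiplied
by one of the linear forms defining this line. We take these forms to be
\begin{enumerate}
\item[(a)] $\xi_i$ with $i\notin\mathcal J$;
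\item[(b)] $\xi_0$, if $|\mathcal J|=2$;
\item[(c)] $\xi_i-\xi_l$ with $i,l\in\mathcal J$ of opposite parity, if
$|\mathcal J|\ge4$.
\end{enumerate}
A term of type (b) contributes to $j'$, as in Case 1. If the neighbourhood is
small enough, a term of type (a) is
$\cO(k^{-1}e_{k_1}^{1/2}u_{k_2}\cdot h_kb_k^3)$ with $k_1\sim k_2\sim k$ and
$k_1\le k_2/C_1$. A term of type (c) is bounded by a superposition of products
$k^{-1}|\partial_x(\overline{u_{k_1}^z}u_{k_2})|\cdot h_kb_k^3$ with
$k_1\sim k_2\sim k$. We apply the Cauchy--Schwarz inequality and \eqref{p1},
together with $S$ for (a) and $M$ for (c). Both give the bound $C\Gamma_k^2B$.
\end{proof}

We apply the lemma to three symbols, coming from mass, momentum and energy. For
a function $f$ put
\[
\rho_f=|f|^2,\qquad p_f=\Im(\bar ff_x),\qquad
\sigma_f=2|f_x|^2-\tfrac12\partial_x^2|f|^2.
\]
With $a=u_{\le k}$, let $J_k=\Im\big(\bar a_x(a_{xx}-F(a))\big)$. By
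\eqref{fixedtime}, $J_k=\cO(ke_k)$. Fix an even Schwartz function $\zeta\ge0$
with integral one and Fourier support in $[-\frac1{10},\frac1{10}]$, and let
$\zeta_k(x)=k\zeta(kx)$. Then
\begin{equation}\label{unsmooth}
e_k=\cO(\zeta_k*e_k).
\end{equation}
Indeed, $a=P_{\le2k}a$ and Jensen's inequality give $e_k\lesssim\vartheta_k*e_k$ with
$\vartheta_k(x)=k/(1+k^2x^2)$, and $\vartheta_k\lesssim\vartheta_k*\zeta_k$. The
\emph{mass, momentum and energy pairs} at the scale $k$ are
\[
(d,j)=(\rho_{u_k},2p_{u_k}),\qquad k^{-1}(p_{u_k},\sigma_{u_k}),\qquad
k^{-2}(\zeta_k*e_k,\zeta_k*J_k).
\]
The functions $d$ and $k^{-1}j$ are $\cO(h_k^2)$ for the first two pairs and
$\cO(k^{-2}e_k)$ for the third.

\begin{lem}[Corrected conservation laws]\label{lem:laws}
For each of these pairs there are real $d',j'$ satisfying \eqref{corrections}
such that $\partial_t(d+d')+\partial_x(j+j')$ is negligible.
\end{lem}
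\begin{proof}
With $f=u_k$ and $g=P_kF(u)$ we have
\[
\partial_t\rho_f+2\partial_xp_f=2\Im(\bar fg),\qquad
\partial_tp_f+\partial_x\sigma_f=\Re(\bar f_xg-\bar fg_x).
\]
Write $g=P_kF(u_{\le8C_1k})+P_kR_{2k}$. After normalization, the second summand
contributes $\cO(u_kR_{2k})$, which is negligible. Put $\eta=\xi_0+\xi_6$. The
first summand contributes $\Im\Lambda_m$, where $m$ is
\[
\psi(\xi_6)\psi(\eta)\prod_{i=1}^5\varphi\Big(\frac{\xi_i}{8C_1}\Big)
\]
multiplied by $2$ for the mass and by $\xi_6+\eta$ for the momentum. These
symbols are real. They are supported in $\mathcal U$, since $\xi_6\ne0$ and
$\eta\ne0$ on their supports. So Lemma \ref{lem:division} applies.

For the energy, $a_t=\iu(a_{xx}-F(a))+\iu(r-R_k)$ with
$r=F(a)-P_{\le k}F(u_{\le4C_1k})$. Consequently
\[
\partial_te_k+\partial_xJ_k=-\Im\Big(\bar a_x\,\partial_x(r-R_k)+\overline{F(a)}\,(r-R_k)\Big).
\]
Convolve with $k^{-2}\zeta_k$. The terms with $R_k$ become
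$\cO(k^{-1}e_k^{1/2}R_k)$ and are negligible by \eqref{p4}. The term with
$\bar a_xr_x$ becomes $\Im\Lambda_m$, where $m$ is a real multiple of
\[
\hat\zeta(\xi_0)\,\xi_6\varphi(\xi_6)\,\eta\,\Big[\prod_{i=1}^5\varphi(\xi_i)
-\varphi(\eta)\prod_{i=1}^5\varphi\Big(\frac{\xi_i}{4C_1}\Big)\Big].
\]
If a point has at most one nonzero coordinate and $|\xi_0|\le\frac1{10}$, then all
its coordinates have modulus at most $\frac1{10}$, and the bracket vanishes
nearby. Thus $m\in C_c^\infty(\mathcal U)$, and Lemma \ref{lem:division} applies
again. For the same reason, the ten-linear form $\zeta_k*(\overline{F(a)}\,r)$ has
a smooth symbol with compact support in the set where at least two coordinates
are nonzero. Its contribution is therefore $\cO(k^{-2}h_k^2b_k^8)$, which is
negligible.
\end{proof}

\subsection{The recursion}
\begin{prop}\label{prop:recursion}
For a suitable $C_1$ there is an absolute constant $C_2\ge1$ such that
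\eqref{hyp} implies, for all dyadic $n,K\ge C_0N_*$,
\begin{align}
B(n)&\le C_2+C_2\,\eps B(n/C_0),\label{recursion}\\
\sup_{0\le t\le T}E_K(t)&\le C_2E_K(0)+C_2\big(T+\eps B(K/C_0)\big)\Gamma_K.\label{energy}
\end{align}
\end{prop}
\begin{proof}
Fix $0\le\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,1]$. For $y\in\R$ let
$\chi_k(x)=\chi((x-y)/k)$. Let $(d,j)$ be any translate of one of the three pairs
at the scale $k$, and put $\tilde d=\chi_k(d+d')$ and $\tilde j=\chi_k(j+j')$. By
\eqref{hyp}, \eqref{fixedtime} and \eqref{corrections}, at each time
\[
\norm{d}_{1;k}+k^{-1}\norm{j}_{1;k}\lesssim\Gamma_k,\qquad
\norm{d'}_{1;k}+k^{-1}\norm{j'}_{1;k}\lesssim\Gamma_k^2.
\]
Since $|\chi_k'|\lesssim k^{-1}$, Lemma \ref{lem:laws} gives
\begin{equation}\label{cutlaw}
\norm{\tilde d}_{L^\infty_tL^1_x}\lesssim\Gamma_k,\qquad
\norm{\partial_t\tilde d+\partial_x\tilde j}_{L^1_{t,x}}\lesssim(T+\eps B)\Gamma_k.
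\end{equation}
For the energy pair, we integrate $\partial_t\tilde d+\partial_x\tilde j$ over
$\R\times[0,t]$, take the supremum over $y$ and use \eqref{unsmooth}. This proves
\eqref{energy}.

Next let $(d_1,j_1)$ be a translate of any pair at the scale $k$, and let
$(d_2,j_2)$ be the mass or momentum pair at a scale $K\ge k$. We claim that
\begin{equation}\label{interaction}
\Big|\int_0^T\!\!\int\chi_k\chi_K\,(d_1j_2-d_2j_1)\,dx\,dt\Big|
\lesssim\Gamma_k\Gamma_K(1+\eps B).
\end{equation}
Differentiating $\iint_{x_1<x_2}\tilde d_1(x_1)\tilde d_2(x_2)\,dx_1dx_2$ in time
and using \eqref{cutlaw}, we obtain this bound for the integral of
$\tilde d_1\tilde j_2-\tilde d_2\tilde j_1$. The terms of this expression which
contain a correction are
\[
\cO\big(Kh_k^2h_K^2(k^{-2}b_k^4+K^{-2}b_K^4)\big)\quad\text{or}\quad
\cO\big(k^{-2}K^{-1}e_kh_K^2b_K^4\big).
\]
By \eqref{p2} and \eqref{p3} they contribute at most $C\eps\Gamma_k\Gamma_KB$. This
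proves \eqref{interaction}.

To bound $M_{k,K}$, let $f=u_k^z$ and $g=u_K$, and use the identity
\[
(\rho_f\sigma_g-2p_fp_g)+(\rho_g\sigma_f-2p_fp_g)
=2|\partial_x(\bar fg)|^2-\tfrac12\partial_x^2(\rho_f\rho_g).
\]
Integrate it against $\chi_k\chi_K$. By \eqref{interaction}, the left-hand side
gives at most $CK\Gamma_k\Gamma_K(1+\eps B)$. After two integrations by parts, the
last term gives at most $C\Gamma_k\Gamma_K$, because
$\norm{f}_\infty^2\lesssim k\Gamma_k$. Taking the supremum over $y$ and $z$, we find
$M_{k,K}\lesssim\Gamma_k\Gamma_K(1+\eps B)$.

To bound $S_{k,K}$, use \eqref{interaction} with the energy pair at the scale $k$
and the momentum pair at the scale $K$. Then
\[
k^2K(d_1j_2-d_2j_1)=2(\zeta_k*e_k^z)|g_x|^2
-\tfrac12(\zeta_k*e_k^z)\,\partial_x^2\rho_g-(\zeta_k*J_k^z)\,p_g.
\]
The constants in the following three bounds do not depend on $C_1$. By
\eqref{unsmooth} and $g=\cO(K^{-1}g_x)$, the supremum over $y,z$ of the
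contribution of the first term is $\gtrsim k^2KS_{k,K}$. The second term
contributes $\lesssim k^4K^{-1}S_{k,K}$, after two integrations by parts. The
third contributes $\lesssim k^3S_{k,K}$, since $J_k=\cO(ke_k)$ and
$p_g=\cO(K|g|^2)$. Therefore
\[
S_{k,K}\le C\Gamma_k\Gamma_K(1+\eps B)+C'\frac kK\,S_{k,K},
\]
where $C'$ does not depend on $C_1$. We now fix $C_1\ge2C'$. For $K\ge C_1k$ the
last term can be absorbed. Taking the supremum over $k\ge n$ proves
\eqref{recursion}.
\end{proof}

\subsection{The a priori bound}
The constants $C_0,C_1,C_2$ are now fixed. Put
$\mu_0\coloneqq(270\log C_0)^{1/2}$.

\begin{prop}\label{prop:apriori}
There is an absolute $T_0\in(0,1]$ with the following property. If
$\mu\ge\mu_0$, $u_0\in H^\infty(\R)$ and $\norm{u_0}_{X_\mu}\le D$, then
$\norm{u(t)}_{X_\mu}\le C(\mu,D)$ for $0\le t\le T_0$.
\end{prop}
\begin{proof}
\emph{Step 1: the bootstrap assumption.} For $k\le K$, \eqref{bernstein} gives
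\[
\norm{\partial_xP_ku_0}_{2;K}\lesssim(kK)^{1/2}D/\omega_k,\qquad
\norm{P_ku_0}_{6;K}\lesssim(kK)^{1/6}D/\omega_k.
\]
By \eqref{weight} there is thus $A=A(\mu,D)$ such that
\[
E_K(0)\le\frac{\gamma_K}{8C_2}\quad\text{for all }K,\qquad
\gamma_K\coloneqq A^2\omega_K^{-2}.
\]
Let $N$ be large, depending only on $\mu$ and $A$. Suppose that $T\le T_0$ and
\begin{equation}\label{bootstrap}
E_K(t)\le\gamma_K\qquad\text{for all }K\ge N,\ t\in[0,T].
\end{equation}
We will improve this by a factor $\frac12$. The function
$t\mapsto\sup_{K\ge N}E_K(t)/\gamma_K$ is continuous, because $E_K=O(K^{-2})$ for
an $H^\infty$ solution. So \eqref{bootstrap} will follow on $[0,T_0]$.

Put $\ell=\log(1/\gamma_N)$. Let $q$ be the largest integer with
$C_0^{q+1}\le e^{\ell/4}$, and let $N_*=NC_0^{-q-1}$. For large $N$ we have
$N_*\ge2$ and
\begin{equation}\label{steps}
\ell\ge\mu\sqrt{\log N},\qquad q\ge\frac{\ell}{5\log C_0}.
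\end{equation}
For $K<N$ we have $u_{\le K}=P_{\le K}u_{\le N}$, hence
$E_K\le C_3(N/K)^2E_N$ with an absolute $C_3\ge1$. Define
\[
\Gamma_K=C_3(N/K)^2\gamma_N\quad(N_*\le K\le N),\qquad
\Gamma_K=C_3\gamma_K\quad(K\ge N).
\]
By \eqref{weight},
$\sum_{K\ge N_*}\Gamma_K^{1/2}\lesssim_\mu e^{-\ell/4}+\sqrt{\log N}\,e^{-\ell/2}$.
So, for large $N$, \eqref{hyp} holds with $\eps=e^{-\ell/5}$, and
$C_2\eps\le e^{-\ell/6}\le\frac12$.

\emph{Step 2: a polynomial bound.} We show that $B(N_*)\le N^9$. First,
\begin{equation}\label{crude}
\Sigma_K\coloneqq K\norm{u_K}_{L^\infty_xL^2_t}^2\lesssim_\mu N^4\Gamma_K
\qquad(K\ge N_*).
\end{equation}
For $K\le\lambda\coloneqq N^2$ this follows from \eqref{bernstein} and
\eqref{fixedtime}. The same two estimates give, at every time in $[0,T]$ and for
large $N$,
\[
\norm{u_{\le\lambda}}_\infty\lesssim N^{1/2}+\sum_{N<K\le\lambda}(K\gamma_K)^{1/2}
\lesssim_\mu(\lambda\gamma_\lambda)^{1/2}.
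\]
Hence $u(t)$ satisfies \eqref{shortdata} with $C_\mu A$ in place of $A$. By
uniqueness, Proposition \ref{prop:short} applies to $u$ on each of $O(N^4)$
intervals covering $[0,T]$. This proves \eqref{crude} for $K>\lambda$.

Now let $N_*\le k\le N$ and $K\ge k$. From $\norm{u_k}_\infty^2\lesssim k$,
$\norm{e_k}_\infty\lesssim k^3$ and $\Gamma_k\ge k^{-2}$ we get
\[
M_{k,K}+S_{k,K}\lesssim k^2\Sigma_K\lesssim_\mu N^8\Gamma_k\Gamma_K.
\]
Together with \eqref{recursion} this yields
\[
B(N_*)\le C_\mu N^8+B(C_0N_*)\le C_\mu N^8+C_2+\tfrac12B(N_*).
\]
Since $B(N_*)$ is finite, $B(N_*)\le N^9$ for large $N$.

\emph{Step 3: iteration.} Apply \eqref{recursion} $q$ times. By \eqref{steps} and
the choice of $\mu_0$,
\[
B(N/C_0)\le2C_2+e^{-q\ell/6}N^9\le2C_2+N^{9-\mu^2/(30\log C_0)}\le2C_2+1.
\]
Put $T_0=(8C_2C_3)^{-1}$. For $K\ge N$ and large $N$, \eqref{energy} gives
\[
E_K(t)\le\Big(\frac18+\frac18+C_2C_3(2C_2+1)\eps\Big)\gamma_K\le\frac12\gamma_K.
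\]
This closes the bootstrap. By \eqref{fixedtime}, on $[0,T_0]$ we have
$\norm{u_K}_{2;K}\lesssim A/\omega_K$ for $K\ge N$ and
$\norm{u_{\le N}}_\infty\lesssim N^{1/2}$. Since $A$ and $N$ depend only on $\mu$
and $D$, the proposition follows.
\end{proof}

We can now finish the proof of Theorem \ref{thm:global}. The time $T_0$ does not
depend on $D$. Iterating Proposition \ref{prop:apriori} therefore bounds smooth
solutions in $X_\mu$ on any interval $[0,T]$, in terms of $\mu$, $D$ and $T$. By
Theorem \ref{thm:local} they are bounded in $\cY_\mu(T)$ as well.

Given $u_0\in X_\mu$, let $u_0^n(x)=\chi(x/n)P_{\le n}u_0(x)$ for dyadic $n$, where
$\chi$ is a Schwartz function with $\chi(0)=1$ and Fourier support in
$[-\frac14,\frac14]$. These are Schwartz functions which converge to $u_0$ in
$L^2_{\mathrm{loc}}$, and $\norm{u_0^n}_{X_\mu}\lesssim_\mu\norm{u_0}_{X_\mu}$. The
corresponding solutions $u^n$ are bounded in $\cY_\mu(T)$. For each $K$, the
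functions $u^n_K$ and $\partial_xu^n_K$ are bounded in $L^\infty$, and
$\partial_tu_K^n$ is bounded in $L^\infty_xL^{6/5}_t$. Along a subsequence, every
$u_K^n$ therefore converges locally uniformly. Since
$\tn{u^n_K}_{6;1}\le C/\omega_K$ is summable in $K$, the sequence $u^n$ converges in
$L^6_{\mathrm{loc}}$. Its limit satisfies \eqref{duhamel} and obeys the same bound
in $\cY_\mu(T)$. Uniqueness was shown in Section \ref{sec:local}. The Lipschitz
bound and \eqref{L2diff} follow by applying Theorem \ref{thm:local} on finitely
many intervals of equal length.\qed

\begin{rem}\label{rem:limits}
The weight $\omega_K$ is dictated by Step 3. If the normalized energy at the scale
$N$ is $e^{-\ell}$, the recursion can be run about $\ell$ times, and each step
gains $e^{-c\ell}$. The total gain has to beat a power of $N$, which requires
$\ell\gtrsim\sqrt{\log N}$. A general $v_0\in L^2(\R)$ only gives $\ell\to\infty$,
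without a rate, so this argument leaves the endpoint open. For non-algebraic
powers the symbol calculus of Lemma \ref{lem:division} is not available.
\end{rem}

\section{Proof of Theorem \ref{thm:tooth}}\label{sec:tooth}
Both $w$ and $F(w)$ are bounded in $H^1(\T)$, so
$\norm{w_K(t)}_{2;K}+\norm{P_KF(w(t))}_{2;K}\lesssim_{w} K^{-1/2}$. By Lemma
\ref{lem:linear}, $w\in\cY_{\mu_0}(T)$ for every $T$. Thus $w$ is the solution
given by Theorem \ref{thm:global}. Let $u$ be the solution with datum $v_0+w_0$.
By \eqref{L2diff}, $v=u-w$ belongs to $C([0,T],L^2(\R))\cap L^6(\R\times[0,T])$ for
every $T$, and it solves \eqref{modnls}. This proves the first assertion.

Let $v_0\in H^s(\R)$ with $0<s\le1$. The function $G=F(w+v)-F(w)$ lies in
$L^1_tL^2_x+L^{6/5}_{t,x}$. By the Strichartz estimates,
$v\in L^4_tL^\infty_x$, with a bound that is uniform on bounded sets of data.
Multiplication by an element of $H^1(\T)$ is bounded on $L^2(\R)$ and on
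$H^1(\R)$ (see \cite[Section 3]{KK}), hence on $H^s(\R)$. Combined with
$\norm{fg}_{H^s}\lesssim\norm{f}_\infty\norm{g}_{H^s}+\norm{f}_{H^s}\norm{g}_\infty$,
this gives
\begin{equation}\label{tame}
\norm{G}_{H^r}\le C(\norm{w}_{H^1(\T)})\,(1+\norm{v}_\infty^4)\norm{v}_{H^r},
\qquad r\in\{0,s\}.
\end{equation}

Split $[0,T]$ into boundedly many intervals $I$ on which
$|I|+\norm{v}_{L^4(I,L^\infty)}$ is small in terms of $\norm{v}_{L^\infty_tL^2_x}$
and $\norm{w}_{L^\infty_tH^1(\T)}$. By Duhamel's formula, the free evolution from
the left endpoint of $I$ is small in $L^4(I,L^\infty)$ too. By \eqref{tame} and
the Strichartz estimates, the Picard iterates on $I$ stay small in this norm,
converge to $v$ in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$, and at most double their
$H^s$-norm. Hence $v\in L^\infty([0,T],H^s)$. Then $G\in L^1_tH^s$, and so
$v\in C([0,T],H^s)$.

The periodic solution depends Lipschitz continuously on $w_0$ in bounded subsets
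of the algebra $H^1(\T)$. On the same kind of intervals, the product estimates
above, applied to the difference of two solutions, give Lipschitz dependence of
$v$ on $(v_0,w_0)$, first in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$ and then in
$L^\infty_tH^s_x$.\qed

\end{document}
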